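# Baxter $Q$-operators and completeness of eigenfunctions for the BC-type open $SL(N,\mathbb C)$ spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the open $SL(N,\mathbb C)$ spin chain for $N\ge3$, of any length, with arbitrary unitary principal series representations at the sites and generic non-diagonal boundary matrices at both ends. We prove that, for almost all values of the charges of the residual torus symmetry, the transfer matrix has a complete orthonormal system of square integrable eigenfunctions.

The chain with $n$ sites is shown to be unitarily equivalent to a $GL(Nn,\mathbb C)$ Gaudin model. Through this equivalence we construct two-parameter Baxter operators. They are compact, commute, have no common kernel, and obey a Baxter equation in differential form.

## 1. Introduction

This paper concerns the spectral problem for noncompact open spin chains of higher rank. The $k$-th site carries a unitary principal series representation $\pi_k$ of $GL(N,\mathbb C)$, with holomorphic generators $E^{(k)}_{ij}$, and the $L$-operator
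$$L_k(u)=u+\tfrac N4+\Omega^{(k)},\qquad \Omega^{(k)}_{ij}=E^{(k)}_{ji}.$$
The restriction of $\pi_k$ to $SL(N,\mathbb C)$ is an arbitrary unitary principal series, and the central character is an inhomogeneity. The $\pi_k$ may coincide. The Hilbert space is $H=\pi_1\otimes\dots\otimes\pi_n$. By *test vectors* we mean finite sums of products of smooth vectors.

The boundaries are described by the solutions
$$K_-(u)=\xi_-+uJ_-,\qquad K_+(u)=\xi_++\bigl(u+\tfrac N2\bigr)J_+,\qquad J_\pm^2=1,$$
of the reflection equations with Yang's $R$-matrix [2]. Here $\xi_\pm=\kappa_\pm\mp\frac14\operatorname{tr}J_\pm$, and $\kappa_\pm$ are unitary exponents (Section 2). The monodromy and transfer matrices are the Laurent series in $u^{-1}$ defined by
$$S_0=K_-,\qquad S_k(u)=L_k(u)S_{k-1}(u)L_k(-u)^{-1},\qquad t(u)=\operatorname{tr}K_+(u)S_n(u).$$
There is also an antiholomorphic transfer matrix $\bar t(\bar u)$. For $N=2$ this is the two-boundary chain of Kotikov and Antonenko [1], up to a scalar factor and a shift of $u$.

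We call the boundaries *generic* if $|\operatorname{tr}J_\pm|\le1$ and $J_+J_-$ has $N$ distinct eigenvalues. The first condition selects the largest conjugacy classes of involutions, and the second is open and dense in them. Under $J_\pm$, the space $\mathbb C^N$ then splits into $N_0=\lfloor N/2\rfloor$ irreducible planes and, for odd $N$, one line.

Let $\mathcal Z$ be the torus of matrices that are scalar on each summand and equal to $1$ on the first plane. It commutes with $t(u)$ and has continuous spectrum, so its charges must be fixed. We write $H=\int^\oplus H_\chi\,d\chi$. Here $H_\chi$ is the completion of the test vectors in the form $\int_{\mathcal Z}\langle z\phi,\phi'\rangle\overline{\chi(z)}\,dz$, and $\phi_\chi$ denotes the class of $\phi$.

**Theorem.** *Let $N\ge3$, $n\ge1$, and let the boundaries be generic. The following holds for almost every $\chi$.*

1. *The Baxter operators $\mathbb Q(F_1,F_2)$ of Section 4 are compact on $H_\chi$. They form a commutative family, closed under Hermitian conjugation, with no common kernel. Thus $H_\chi$ has an orthonormal basis of joint eigenvectors $\Psi_m$, and all multiplicities are finite.*
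2. *The $\Psi_m$ are eigenfunctions of the transfer matrix. For every test vector $\phi$,*
$$t(u)\phi_\chi=\sum_m\tau_m(u)\langle\phi_\chi,\Psi_m\rangle\Psi_m$$
*coefficientwise, and likewise for $\bar t(\bar u)$. Hence the coefficients of $t$ and $\bar t$ have commuting normal extensions with pure point spectrum.*
3. *The eigenvalues of $\mathbb Q$ are given by nonzero single-valued functions $\beta_m(x)$. Each solves a Fuchsian equation of order $Nn$, whose coefficients determine $\tau_m$, and its antiholomorphic counterpart.*

For $SL(2,\mathbb C)$, the $Q$-operator and separated variables of the closed chain were constructed in [3]. Completeness of the separation of variables was treated in [4] and, with a boundary, in [5]. The paper [1] constructs $Q$-operators for the open chain and proposes the higher-rank case as a problem. In higher rank, $Q$-operators are known for closed chains [6], and separated variables for the closed $SL(3,\mathbb C)$ chain [7] and for open chains in the fundamental representation [8]. We know of no earlier completeness theorem for open $SL(N,\mathbb C)$ chains with $N\ge3$.

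The proof uses several ideas from elsewhere. Dualities between closed XXX chains and Gaudin models appear in [9]. Our formula for the monodromy matrix is of the Olshanski type studied in [10], and the unitary map behind it is a Bump–Friedberg unfolding, taken in the $L^2$ sense [11].

Our $Q$-operators are Hecke operators in the sense of Etingof, Frenkel and Kazhdan [12], who pointed out their analogy with Baxter operators. The scheme of combining compactness, a differential equation and asymptotics at a marked point comes from their work on $PGL_2$ [13]. Compactness for $PGL_2$ was extended in [14, 15]. Here the group has arbitrary rank, and the required statements are proved directly.

Section 2 fixes notation, and Section 3 establishes the duality. Section 4 treats the $Q$-operators, and Section 5 proves the Theorem. Two estimates are placed in the Appendices.

## 2. Principal series representations

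We write $[z]^a=z^a\bar z^{\bar a}$, where $a-\bar a\in\mathbb Z$, and put $\operatorname{ord}a=\frac12\operatorname{Re}(a+\bar a)$. An exponent is *unitary* if $\operatorname{ord}a=0$. It is then determined by $a$ alone. For explicit real powers we take $\bar a=a$, so $[z]=|z|^2$. We put $d^\times z=d^2z/[z]$. Holomorphy in an exponent is understood at fixed $a-\bar a$. Antiholomorphic versions of formulas have the same proofs and are omitted.

All representations act on half-densities with values in unitary line bundles. To a representation with generators $E_{ij}$ we attach the matrix with entries $E_{ji}$. A principal series $\Pi$ of $GL(M,\mathbb C)$ is given by $M$ unitary exponents. It is irreducible, and permuting the exponents gives an equivalent representation [16].

Let $M=N+M'$, and let $\Pi$ be induced from $\pi\otimes\Pi'$. It acts on functions of an $N\times M'$ matrix $Z$ with values in $\pi\otimes\Pi'$. Schwartz functions with values in smooth vectors are smooth vectors. The matrices $A,\Omega,A'$ of $\Pi,\pi,\Pi'$ are related by
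$$A=\begin{pmatrix}1&Z\\0&1\end{pmatrix}\begin{pmatrix}e&0\\Y&a\end{pmatrix}\begin{pmatrix}1&-Z\\0&1\end{pmatrix},\quad e=\Omega-\tfrac{M'}2,\quad a=A'-\tfrac N2,\quad Y_{\alpha i}=-\frac{\partial}{\partial Z_{i\alpha}}.\tag{2.1}$$
Indeed, differentiating the group action gives this product with all derivatives on the right and with $A'+N/2$ in place of $a$. Reordering produces the shift by $-N$.

Suppose a unimodular group acts freely almost everywhere. Invariant sections are then half-densities on the quotient. For $\operatorname{Av}\phi=\int g\phi\,dg$ we have
$$\langle\operatorname{Av}\phi,\Psi\rangle=\int\phi\,\overline\Psi,\qquad \langle\operatorname{Av}\phi,\operatorname{Av}\phi'\rangle=\int\langle g\phi,\phi'\rangle\,dg.\tag{2.2}$$
In particular, $\operatorname{Av}$ has dense image. We write $O\equiv O'$ if $\operatorname{Av}\circ\,O=\operatorname{Av}\circ\,O'$. This relation survives multiplication on the right.

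Over an open orbit, an invariant functional $\ell=\langle\operatorname{Av}(\cdot),\Psi\rangle$ is the integral of an equivariant family of functionals on the fibers. We denote its value at the base point by $\ell_0$, and use the same notation for $\ell\circ O$. If $O$ is an invariant differential operator, then $(\ell\circ O)_0$ determines $\ell\circ O$ over the orbit.

## 3. The dual Gaudin model

### 3.1. Hilbert space

Put
$$M=Nn,\qquad G=GL(M,\mathbb C),\qquad I=(-1)^{n+1}J_-,\qquad\Gamma=\operatorname{diag}(I,-I,\dots,J_-).$$
Let $\mathbb C^M_\pm$ be the eigenspaces of $\Gamma$, and let $G_\Gamma=\{(h_+,h_-)\}$ be its centralizer. In the $j$-th plane of $\mathbb C^N$ choose a basis with
$$I=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J_+I=\begin{pmatrix}c_j&c_j-1\\c_j+1&c_j\end{pmatrix}.\tag{3.1}$$
The $c_j$ are distinct and differ from $\pm1$. For odd $N$, write $I=\varepsilon$ and $J_+I=c_*$ on the remaining line.

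We attach representations of $G$ to marked points of a projective line with coordinate $\zeta$.

* At $\zeta=\infty$: the principal series $\Pi$ induced from $\pi_n\otimes\dots\otimes\pi_1$.
* At $\zeta=c_j$: the space $L^2(\mathbb C^M)$.
* At $\zeta=\pm1$: the representation induced from the stabilizer of $\mathbb C^M_\pm$ by $\sigma_\pm$, where
$$\sigma_+=[\det h_+]^{\kappa_--\kappa_+},\qquad \sigma_-=[\det h_+]^{\kappa_+}[\det h_-]^{-\kappa_-}.$$
For odd $N$, we tensor $\sigma_{c_*}$ with $L^2(\mathbb C^M_\varepsilon)$.

The tensor product acts on sections over a vector bundle $\mathcal Y\to\mathcal Y_0=\mathrm{Fl}\times\mathrm{Gr}_+\times\mathrm{Gr}_-$. A point of $\mathcal Y$ consists of a flag, two subspaces and $\lceil N/2\rceil$ vectors. The torus $\mathcal Z$ rescales all vectors except the first. Put $H_G=L^2(\mathcal Y/G)$. In its $\chi$-fiber those vectors are replaced by points of projective spaces.

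Every Schwartz section on $\mathcal Y$ averages to an element of $H_G$ and of each fiber. To see this, bound it by a positive $U(M)$-invariant section and drop all unitary exponents. Let $b_1\ge\dots\ge b_M$ be the logarithms of the eigenvalues of $g^\dagger g$, and let $\varrho=(\frac{M-1}2,\dots,\frac{1-M}2)$. The Haar density is $O(e^{2\varrho(b)})$.

Up to polynomial factors, the spherical function of $\mathrm{Fl}$ is $O(e^{-\varrho(b)})$, and those of $\mathrm{Gr}_\pm$ are $O(e^{(\varrho'-\varrho)(b)})$ [16, Prop. 7.15]. Here $\varrho'$ is the decreasing rearrangement of the half-sum of positive roots of $G_\Gamma$. The vector $\varrho-2\varrho'$ equals $0$ for odd $M$ and $(\frac12,-\frac12,\frac12,\dots)$ for even $M$. So these three factors compensate the Haar density. The first vector contributes $O(e^{-\sum|b_i|/2})$. Every other vector contributes a bounded factor, also after integration over its scale. Hence (2.2) converges absolutely.

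Fixing the two subspaces to be $\mathbb C^M_\pm$ reduces $G$ to $G_\Gamma$. The $\Gamma$-components of the vectors are the columns of an $M\times N$ matrix $X$ with $\Gamma X=XI$. Let $\mathcal V_n$ be the space of Schwartz functions of $X$ with values in smooth vectors of $\Pi$. Smearing over $G$ shows that the average of any element of $\mathcal V_n$ is also the average of a Schwartz section on $\mathcal Y$.

Put $P_{i\alpha}=\partial/\partial X_{\alpha i}$, and let "ev" and "odd" denote the parts commuting and anticommuting with $\Gamma$. Invariance under $G_\Gamma$ reads
$$A^{\rm ev}-XP\equiv\tfrac N4+\bigl(\tfrac14\operatorname{tr}I-\kappa_-\bigr)\Gamma.\tag{3.2}$$

### 3.2. Monodromy matrix

**Proposition 1.** *There is a unitary map $H\to H_G$ that intertwines $\mathcal Z$ up to a character and sends test vectors into $\operatorname{Av}\mathcal V_n$. On test vectors it turns the monodromy matrix into*
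$$S_n(u)=\xi_--uI(1+2W),\qquad W=PRX,\quad R=(v-A)^{-1},\quad v=u+\tfrac N4-\tfrac M2.\tag{3.3}$$

*Proof.* For $n=0$ we have $W=0$ and $I=-J_-$, so (3.3) holds. We argue by induction, marking the objects for $n-1$ sites by primes.

The injective $X$ form an open orbit through $\binom10$. In the realization (2.1), its stabilizer is generated by $G_{\Gamma'}$ and the translations of $Z^{\rm ev}$. Dividing by the translations first, we identify $H_G$ with $\pi_n$ tensored with the reduction of $\Pi'\otimes L^2(Z^{\rm odd})$ by $G_{\Gamma'}$.

The Fourier transform makes $Y$ a coordinate and $Z$ the derivative in it. It preserves the form (2.2), so
$$H_G\simeq\pi_n\otimes H_{G'},\qquad X'=Y^{\rm odd},\qquad P'=Z^{\rm odd}.$$
The action of $z\in\mathcal Z$ on $X$ is compensated by $\operatorname{diag}(z,1)\in G_\Gamma$. This element acts by $\pi_n(z)$ and $X'\mapsto X'z$, up to a character.

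Under this identification $\ell_0$ is evaluation at $Y^{\rm ev}=0$, followed by averaging over $G_{\Gamma'}$ and pairing with $\Psi$. A vector $\psi\otimes\operatorname{Av}\phi'$ is therefore represented by $\psi\otimes\phi'(Y^{\rm odd})$ times a cutoff in $Y^{\rm ev}$, equal to $1$ near $0$. Smearing this over the orbit gives an element of $\mathcal V_n$.

Put $\eta=\kappa_-+\frac14\operatorname{tr}I$. Move $P$ to the left of $X$ in (3.2) and evaluate at $X=\binom10$. This gives
$$(\ell\circ W)_0=\ell_0\circ\bigl((A^{\rm ev}+\tfrac N4+\eta\Gamma)R\bigr)_{11},$$
where the subscript denotes the upper left $N\times N$ block. Note that $(v-a)^{-1}=R'$ and $v-e=-L_n(-u)$. Insert (2.1), using $2A^{\rm ev}=A+\Gamma A\Gamma$ and $AR=vR-1$. Then $(1+2W)(v-e)$ is represented by
$$(v+\tfrac N2+2\eta I)(1+ZR'Y)+I(e+ZY)I(1+2P'R'Y)+IZ\Gamma'(2a^{\rm ev}R'+1-vR')Y.$$

Apply this to the chosen representative and set $Y^{\rm ev}=0$. The even variables survive only through the contraction
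$$Z^{\rm ev}CY^{\rm ev}\ \longrightarrow\ \{C\}:=\tfrac12(\operatorname{tr}C+I\operatorname{tr}\Gamma'C).$$
With $\mu=\{1\}$, the three terms become
$$\begin{gathered}(v+\tfrac N2+2\eta I)(1+W'+\{R'\}),\qquad (IeI+P'X'+\mu)(1+2W')-2\{X'P'R'\},\\ -2P'a^{\rm ev}R'X'-P'X'+vW'+2\{a^{\rm ev}R'\}+\mu-v\{R'\}.\end{gathered}$$
For $n-1$ sites, (3.2) says $a^{\rm ev}-X'P'\equiv-\frac N4-\eta\Gamma'$. Using it directly, and also after commuting it through $P'$, we get
$$\{a^{\rm ev}R'\}-\{X'P'R'\}\equiv-(\tfrac N4+\eta I)\{R'\},\qquad P'a^{\rm ev}\equiv(P'X'-M'+\mu-\tfrac N4+\eta I)P'.$$
All terms with $\{R'\}$ and $P'X'$ now cancel. The sum is
$$(IeI+v+\tfrac N2+M')(1+2W')+(2\eta+\operatorname{tr}\Gamma')I=IL_n(u)I(1+2W')+2\xi_-I.$$
Consequently
$$\bigl(\xi_--uI(1+2W)\bigr)L_n(-u)\equiv L_n(u)\bigl(\xi_-+uI(1+2W')\bigr).$$
Since $I'=-I$, this is the recursion that defines $S_n$. ∎

### 3.3. Transfer matrix

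Choose an unmarked point $\zeta_0$ and put $\zeta=\zeta_0+1/x$. Let $x_j$ be the marked points and $\Omega_j$ their matrices, with $x_0=0$ and $\Omega_0=A$. Talalaev's operator is
$$\mathcal D=\sum_{\tau\in\mathfrak S_M}\operatorname{sgn}\tau\,(\partial_x-\mathcal L)_{1\tau(1)}\cdots(\partial_x-\mathcal L)_{M\tau(M)},\qquad\mathcal L(x)=\sum_j\frac{\Omega_j}{x-x_j}.$$
We use two known facts [17]. Its coefficients, the Gaudin Hamiltonians, commute with each other and with $G$. Also, such determinants admit the Laplace expansion along any row, with that row placed on the left.

Near $x=0$, with $\theta=x\partial_x$,
$$\mathcal D=x^{-M}\Bigl(C(\theta)+\sum_{l\ge1}x^lp_l(\theta)\Bigr),\qquad\deg p_l<M.\tag{3.4}$$
The monic polynomial $C$ of degree $M$ has central coefficients, so it is scalar on $\Pi$.

Put $B=\sum_{j\ne0}\Omega_j/x_j$. The term $p_1$ is the trace of $B$ times the adjugate of $\partial_x-A/x$. Applying the Laplace expansion to $x^s$ gives
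$$p_1(s)=C(s)\operatorname{tr}B(s-M+1-A)^{-1}.\tag{3.5}$$

**Proposition 2.** *Up to an additive scalar series,* $\;t(u)\equiv2u(u+\frac N2)\operatorname{tr}BR$.

*Proof.* Write $\simeq$ for $\equiv$ modulo scalars, such as $\operatorname{tr}R$. The relation $[A_{\alpha\beta},R_{\beta\alpha}]=R_{\beta\beta}-R_{\alpha\alpha}$ gives
$$\operatorname{tr}\Gamma A^{\rm ev}R\simeq(v+\tfrac M2)\operatorname{tr}\Gamma R,\qquad\operatorname{tr}\Gamma A^{\rm odd}R\simeq-\tfrac M2\operatorname{tr}\Gamma R.$$
By (3.2),
$$\operatorname{tr}IW\equiv\operatorname{tr}\Gamma(A^{\rm ev}+\tfrac N4+\eta\Gamma)R\simeq(u+\tfrac N2)\operatorname{tr}\Gamma R.$$
Hence (3.3) yields
$$t(u)\simeq-2u(u+\tfrac N2)\bigl(\operatorname{tr}J_+IW+\xi_+\operatorname{tr}\Gamma R\bigr).\tag{3.6}$$

Next we evaluate $\ell\circ B$ at the pair $(\mathbb C^M_+,\mathbb C^M_-)$. Let $\Omega_\pm$ be the matrices at $\zeta=\pm1$, and let $j$ now run over the points $c_j$. By $G$-invariance,
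$$B\equiv\zeta_0A+\Omega_+-\Omega_-+\sum_jc_j\Omega_j.$$
At the base point the even part of $\Omega_\pm$ is the matrix of $\sigma_\pm$ plus the half-density term $\mp\frac14(M\Gamma-\operatorname{tr}\Gamma)$. The blocks $(\Omega_+)_{-+}$ and $(\Omega_-)_{+-}$ correspond to unipotent radicals and vanish. By $G$-invariance again, the odd part of $\Omega_+-\Omega_-$ equals $-\Gamma(A+\sum_j\Omega_j)^{\rm odd}$.

The matrix of $L^2(\mathbb C^M)$, with coordinate $y$, has entries $-y_\alpha\partial_\beta-\frac12\delta_{\alpha\beta}$. The same formula applies to $L^2(\mathbb C^M_\varepsilon)$. Collecting terms with (3.1), we find that $B$ is represented by
$$\zeta_0A-\Gamma A^{\rm odd}-XJ_+IP-\bigl(\kappa_++\tfrac M2+\tfrac14\operatorname{tr}J_+\bigr)\Gamma+\text{const}.$$
Finally, $\operatorname{tr}XJ_+IPR\simeq\operatorname{tr}J_+IW-\frac12\operatorname{tr}J_+\operatorname{tr}\Gamma R$. Thus $\operatorname{tr}BR\simeq-\operatorname{tr}J_+IW-\xi_+\operatorname{tr}\Gamma R$, which matches (3.6). ∎

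## 4. Baxter $Q$-operator

### 4.1. Definition and kernel

A morphism $f:\mathcal O(-1)\oplus\mathcal O^{M-1}\to\mathcal O^M$ on the $x$-line is a matrix $f(y)$ with first column affine in $y$ and the other columns constant. Let $\tilde G$ be the automorphism group of the source. For any matrix function $f$ invertible at the marked points, let $\rho(f)$ act by $f(x_j)$ in the $j$-th representation.

Put $\tilde H=L^2(\mathcal Y/\tilde G)$. Its elements are sections on $\mathcal Y$ that transform under $\tilde G$ by the square root of the modular character. With $g_x(y)=\operatorname{diag}(y-x,1,\dots,1)$ and $\nu_b=1+\sum_{i>1}b_ie_{i1}$, define $Q(x):H_G\to\tilde H$ and its adjoint by
$$Q(x)\Psi=\int_{\mathbb C^{M-1}}\rho(\nu_bg_x^{-1})\Psi\,db,\qquad Q(x)^\dagger\tilde\Psi=\int_{U(M)}\rho(\gamma g_x)\tilde\Psi\,d\gamma.\tag{4.1}$$
These formulas are adjoint for suitably normalized measures. Indeed, both pairings unfold to the integral of $\rho(g_x^{-1})\Psi\cdot\overline{\tilde\Psi}$ over $\mathcal Y/(\tilde G\cap g_x^{-1}Gg_x)$. The Baxter operators are
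$$Q_F=\int F(x)Q(x)\,d^2x,\qquad\mathbb Q(F_1,F_2)=Q_{F_1}^\dagger Q_{F_2}.$$
They commute with $\mathcal Z$. By Proposition 1, $\mathbb Q$ acts on the spin chain.

To estimate them we choose coordinates. Let $\mathcal P$ be the space of finitely supported sequences on $\mathbb Z$, and let $w$ be the shift by $M$. Parity will refer to the reflection $i\mapsto1-i$. The even sequences form a free $\mathbb C[\zeta]$-module of rank $M$, where $\zeta=\frac12(w+w^{-1})$.

Filtering by support extends this module to a chain of bundles $\mathcal E_m$, whose global sections are the even sequences supported in $[1-m,m]$. We have $\mathcal E_M\simeq\mathcal O^M$ and $\mathcal E_{M-1}\simeq\mathcal O(-1)\oplus\mathcal O^{M-1}$. The chain gives each bundle a full flag at $\infty$.

At $\zeta=\pm1$ the fiber maps onto the even part of $\mathcal P/(w\mp1)$. Multiplication by $w-w^{-1}$ identifies the odd part with the kernel of this map. The two kernels have dimensions $k=\lfloor M/2\rfloor$ and $M-k$. After replacing $\zeta$ by $-\zeta$ if necessary, $\mathcal E_M$ and $\mathcal E_{M-1}$ therefore define points $o,\tilde o\in\mathcal Y_0$.

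A module map preserves both kernels exactly when it extends to an operator on $\mathcal P$ commuting with $w$ and the reflection. So the stabilizers of $o$ in $G$ and of $\tilde o$ in $\tilde G$ both equal the torus $\mathbb T\simeq(\mathbb C^\times)^{M-k}$ of diagonal such operators. Both orbits are open, since $\dim G=\dim\tilde G=\dim\mathcal Y_0+\dim\mathbb T$.

The fiber at $c_j$ is a space of quasiperiodic sequences. Pairing each sequence with its reflection, we encode all the vectors as
$$X_i\in\mathbb C^N,\qquad X_{1-i}=j_-X_i,\qquad X_{M+1-i}=j_+X_i.$$
Here $j_\pm$ are involutions with no common eigenvector in any of the $N_0$ planes. The independent variables are $X_1,\dots,X_k$. For odd $M$ there is also $X_{k+1}\in\ker(j_+-1)$. This space has dimension $N_0+1$, because $\mathbb C^M_\varepsilon$ is then the larger eigenspace. Both $H_G$ and $\tilde H$ become $L^2$ spaces of functions homogeneous in each $X_i$.

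The morphisms taking $\tilde o$ to $o$ form the space $\mathfrak J$ of Jacobi matrices
$$(fX)_i=r_{1-i}X_{i-1}+q_iX_i+r_iX_{i+1},\qquad r_{i+M}=r_i,\quad q_{i+M}=q_{1-i}=q_i.$$
On the graded pieces at $\infty$, $f$ acts by the numbers $r_j$. Put $\mathbf r=\prod_{j\in\mathbb Z/M}r_j$. Then $\det f=\text{const}\cdot\mathbf r\,(\zeta-z)$, where $z=\zeta_0+1/x$.

Let $D_1,D_2$ and $D_3,D_4$ be the determinants of $f$ on the graded pieces at $1$ and $-1$. Each is a polynomial in the $q_i$, of degree at most one in each, with top coefficient $1$. We claim that
$$Q_F\Psi(X)=\int_{\mathbb T\backslash\mathfrak J}\tilde F(z)\,\Delta(f)\,\Psi(fX)\prod_j[r_j]^{\lambda_j}d^\times r_j\prod_id^2q_i,\tag{4.2}$$
$$\Delta=[D_1D_2]^{(N_0-1)/2}\,[D_*]^{1/2}\prod_a[D_a]^{\alpha_a}.$$
Here the $\lambda_j$ are the exponents of $\Pi$, up to a common sign, and the $\alpha_a$ are unitary. The factor with $D_*$, one of the four determinants, occurs only for odd $N$. The ratio $\tilde F(z)/F(x)$ is a constant times a product of real powers of $[z-\zeta']$, where $\zeta'$ is $\zeta_0$ or a finite marked point.

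To derive (4.2), note that $f=g_x\nu_b^{-1}$ is a slice for $G$ in the space of morphisms. The measure $d^2x\,db$ is the quotient of $[\det f(\zeta_0)]^{-M-1}df$ by Haar measure.

Now pass to the slice $\mathfrak J$. Consider a graded piece of dimension $m$ and determinant $D$, with $m_<$ dimensions before it and $m_>$ after it in its flag. The Jacobian of $(g,f)\mapsto gf$ contains $[D]^{m_>}$. The half-density on $\mathcal Y_0$ contributes $[D]^{(m_<-m_>)/2}$. Together these give $[D]^{(M-m)/2}$. Each vector adds the square root of its Jacobian, and the inducing characters add unitary powers.

Every full determinant is $\mathbf r$ times a linear function of $z$. After these are extracted, one factor $[D_*]^{1/2}$ remains for odd $N$ and none for even $N$. The power of $[D_1D_2]$ is fixed by invariance under scaling of the first row, in which $\Psi$ has order $-N/2$. This proves (4.2).

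Call $F$ *admissible* if $\tilde F$ vanishes near $\zeta_0$ and the finite marked points, and $(1+|z|)\tilde F(z)$ is bounded. From now on all $F$ in $Q_F$ and $\mathbb Q$ are admissible, unless stated otherwise.

**Proposition 3.** *The integral $Q_F$ converges absolutely and defines a bounded operator on $H_G$ and on every fiber. Bounded pointwise convergence of $(1+|z|)\tilde F$, with a common support of this kind, implies norm convergence.*

*Proof.* All vectors but the first enter through unitary operators. Discarding them, and all unitary exponents, bounds $Q_F$ by a positive operator on $L^2((\mathbb P^1)^k)$. Appendix A bounds that operator by a multiple of a fixed Hilbert–Schmidt kernel $\mathcal K$. The last claim follows by dominated convergence. ∎

### 4.2. Commutativity and compactness

**Proposition 4.** *The operators $\mathbb Q(F_1,F_2)$ commute and are compact on every fiber.*

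*Proof.* By (4.1) and $G$-invariance, up to a factor depending on $x-x'$,
$$Q(x)^\dagger Q(x')=\int\rho(g)\frac{da\,d\alpha}{[\alpha a]^M},\qquad g(y)=1+\frac{x'-x}{y-x'}\,\frac{a\alpha}{\alpha a}.\tag{4.3}$$
The column $a$ and the row $\alpha$ run over projective spaces.

A generic product $g_1g_2$ is determined by its kernels $\tilde a_i$ at $x_i$ and the rows $\tilde\alpha_i$ of its residues at $x_i'$. These are
$$\tilde a_2=a_2,\qquad\tilde\alpha_2=\alpha_2,\qquad\tilde a_1=g_2(x_1)^{-1}a_1,\qquad\tilde\alpha_1=\alpha_1g_2(x_1').$$
In these variables the product measure is
$$\frac{[c]\;d\tilde a_1d\tilde\alpha_1d\tilde a_2d\tilde\alpha_2}{\bigl[(\tilde\alpha_1\tilde a_1)(\tilde\alpha_2\tilde a_2)+(c-1)(\tilde\alpha_1\tilde a_2)(\tilde\alpha_2\tilde a_1)\bigr]^M},\qquad c=\frac{(x_1-x_2)(x_1'-x_2')}{(x_1-x_2')(x_1'-x_2)}.$$
It is symmetric under $1\leftrightarrow2$. Commutativity follows, with Fubini's theorem justified by Proposition 3.

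For compactness, let $\mathbb G$ be the product of copies of $G$ over the marked points $x_j$. The invertible elements $\bigl(1+T/(x_j-x')\bigr)_j$ with $\operatorname{rank}T\le1$ form an irreducible set $\Lambda$. It contains $1$ and is stable under inversion. So for large $m$ the set $\Lambda^m$ is a closed subgroup [18, Prop. 2.2].

The Lie algebra of this subgroup contains all $\bigl(T/(x_j-x')\bigr)_j$. The functions $1/(x_j-x')$ of $x'$ are linearly independent, so $\Lambda^m=\mathbb G$. Thus $\mathbb Q(F,F)^m$ is an integral of $\rho$ against an absolutely continuous measure on $\mathbb G$.

The fiber is $L^2((\mathbb P^1)^k;V)$, where $V$ is an $L^2$ space on a product of projective spaces. The group $\mathbb G$ is transitive on $\mathcal Y_0\times(\mathbb C^M\setminus0)$, and a stabilizer acts transitively on that product. Hence $\mathbb Q(F,F)^m$ has an operator-valued kernel whose values are $L^1$ averages of a transitive action on a compact manifold.

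Such averages are compact, by approximation with smooth densities. Their norms are bounded by a multiple of the square integrable kernel of $(\mathcal K^\dagger\mathcal K)^m$. So $\mathbb Q(F,F)^m$ is compact, and therefore so is $Q_F$. ∎

### 4.3. Baxter equation

**Proposition 5.** *Let $\phi$ be a Schwartz section, and let $F$ be smooth with compact support away from the marked points. In $\tilde H$ and in every fiber,*
$$\int Q(x)\operatorname{Av}\mathcal D\bigl(F(x)\phi\bigr)\,d^2x=0.\tag{4.4}$$

*Proof.* Let $\phi^\natural$ be the $U(M)$-average of $\phi$. By (2.2) and (4.1),
$$\langle Q(x)\operatorname{Av}\phi,\tilde\Psi\rangle=\ell_x(\phi^\natural),\qquad\ell_x(\phi)=\int_{\mathcal Y}\rho(g_x^{-1})\phi\cdot\overline{\tilde\Psi}.\tag{4.5}$$
Apply this to a positive $U(M)$-invariant majorant and use Proposition 3. It follows that $\tilde\Psi$ is a tempered distribution, so $\ell_x$ is smooth in $x$.

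Differentiation gives $\partial_x\ell_x=-\ell_x\circ\mathcal L_{11}(x)$. Invariance of $\tilde\Psi$ under $\nu_b$ gives $\ell_x\circ\mathcal L_{1i}(x)=0$ for $i>1$. Thus the functional $\int\ell_x\,d^2x$ annihilates the first row of $\partial_x-\mathcal L$. Every term of $\mathcal D$ begins with an entry of that row, and $\mathcal D$ commutes with $\natural$. ∎

## 5. Completeness of eigenfunctions

The remaining information comes from the point $x=0$. Let $h(z)$ be smooth, equal to $1$ near $\infty$ and to $0$ on a large disc. Define $F_s$ by
$$\tilde F_s(z)=h(z)\,[\mathbf r/(D_1D_2)]^s,\qquad \mathbf r/(D_1D_2)=\text{const}/(1-z).$$
It is admissible for $\operatorname{ord}s\ge\frac12$. Near $x=0$, $F_s$ is $[x]^{s+s_0}$ times a smooth nonvanishing function, for some real constant $s_0$.

Fix $\vartheta\in\mathbb C^\times$ with $|\vartheta|\ne1$ and $[\vartheta]^{\lambda_i-\lambda_j}\ne1$ whenever $\lambda_i\ne\lambda_j$. The following statement is proved in Appendix B.

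**Proposition 6.** *Let $\Psi$ be smooth where all $X_i\neq0$, and let $\mathcal I(s)$ be the integral (4.2) with $F=F_s$. Locally uniformly for generic $X$, it converges for $\operatorname{ord}s>0$, and*
$$\prod_j\bigl(1-[\vartheta]^{-\lambda_j-s}\bigr)\,\mathcal I(s)$$
*extends holomorphically across $\operatorname{ord}s=0$. Its value at $s=-\lambda_0$ is $U\Psi$. The operator $U:H_G\to\tilde H$ commutes with $\mathcal Z$, is bounded and injective, and has dense range.*

Such $\Psi$ are dense, and they are averages of Schwartz sections.

Use (4.4) with $x^MF_s$ in place of $F$. For $\operatorname{ord}s\ge\frac12$ this is allowed by Proposition 3, since cutoffs at $x=0$ have bounded $\theta$-derivatives. By (3.4), with $c(s)=C(s+s_0+M)$,
$$c(s)\,Q_{F_s}\operatorname{Av}\phi=\sum_iQ_{F_{i,s}}\operatorname{Av}\phi_i=:\mathcal U(s)\phi.\tag{5.1}$$
The sum is finite, and each $F_{i,s}$ is $x[x]^{s+s_0}$ times a smooth function. The extra factor $x$ makes $F_{i,s}$ admissible for $\operatorname{ord}s\ge0$. So $\mathcal U(s)\phi$ is continuous there and holomorphic for $\operatorname{ord}s>0$.

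For $\operatorname{Av}\phi=\Psi\ne0$ as in Proposition 6, we get $\mathcal U(s)\phi=c(s)\mathcal I(s)$. At $-\lambda_0$, the function $\mathcal I$ has a pole whose order is the multiplicity of $\lambda_0$. Hence $c$ vanishes there at least to this order.

Permuting the exponents of $\Pi$ changes neither $c$ nor $F_s$. By (2.2) and (4.3), it also leaves $\mathbb Q$ unchanged up to the induced unitary equivalence. So any $\lambda_j$ can serve as $\lambda_0$. Since $\deg c=M$, we conclude that
$$c(s)=\prod_j(s+\lambda_j),\qquad\mathcal U(-\lambda_0)\phi=\text{const}\cdot U\operatorname{Av}\phi,\quad\text{const}\ne0.\tag{5.2}$$

For almost every $\chi$, the fiber of $U$ is bounded and injective with dense range, and (5.2) holds in that fiber for a countable total family of $\phi$. Fix a $\chi$ for which this is true for every ordering of the exponents, and work in its fiber.

*Proof of part 1.* By Proposition 4, the orthogonal complement of the common kernel of the $Q_F$ has an orthonormal basis of joint eigenvectors of $\mathbb Q$, with finite multiplicities. For such an eigenvector $\Psi$, call any nonzero $\tilde\Psi=Q_{F'}\Psi$ a *partner*. Then
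$$\langle Q_F\operatorname{Av}\phi,\tilde\Psi\rangle=\beta(F)\langle\operatorname{Av}\phi,\Psi\rangle,\qquad\beta(F)=\int F(x)\beta(x)\,d^2x.\tag{5.3}$$
The function $\beta$ is smooth by (4.5), and $\beta(F')\ne0$. By (5.1), the function $b(s)=c(s)\beta(F_s)$ continues to $\operatorname{ord}s\ge0$, and
$$\langle\mathcal U(s)\phi,\tilde\Psi\rangle=b(s)\langle\operatorname{Av}\phi,\Psi\rangle.$$
Therefore $U^\dagger\tilde\Psi=\text{const}\cdot\overline{b(-\lambda_0)}\,\Psi$.

By (5.1) and (5.2), the range of $U$ lies in the closed span of the partners. This range is dense, so the partners are total. The operator $U^\dagger$ has dense range, so the eigenvectors are total too. This proves part 1.

Since $U^\dagger$ is injective and the ordering is arbitrary, we also obtain
$$b(-\lambda_j)\ne0\quad\text{for all }j.\tag{5.4}$$

*Proof of parts 2 and 3.* Let $\phi$ be a Schwartz section with $\langle\operatorname{Av}\phi,\Psi\rangle=0$. Consider the scalar differential operator
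$$\mathcal D^\phi F=\langle\operatorname{Av}\mathcal D(F\phi),\Psi\rangle=x^{-M}\sum_{l\ge1}x^lp_l^\phi(\theta)F,\qquad\deg p_l^\phi<M.$$
By (4.4) and (5.3), $\beta(\mathcal D^\phi F)=0$.

Suppose $p_l^\phi$ is the first nonzero coefficient. Take $F=x^{M-l}F_s$ and put $p(s)=p^\phi_l(s+s_0+M-l)$. As in (5.1), the function
$$p(s)\beta(F_s)=p(s)b(s)/c(s)$$
extends continuously to $\operatorname{ord}s\ge0$. By (5.2) and (5.4), $c$ divides $p$. This is impossible, since $\deg p<M$. Hence $\mathcal D^\phi=0$.

So for every Gaudin Hamiltonian $\mathcal H$, the functional $\langle\operatorname{Av}\mathcal H\phi,\Psi\rangle$ is a multiple of $\langle\operatorname{Av}\phi,\Psi\rangle$. By (3.5) and Propositions 1 and 2, the same holds for the coefficients of $t(u)$ on test vectors. Expanding in the basis gives part 2.

Replace the Hamiltonians in $\mathcal D$ by their eigenvalues. The result is a Fuchsian operator of order $M$, which determines $\tau$ by (3.5) and Proposition 2. By (4.4), its formal transpose annihilates $\beta$. This is part 3. ∎

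## 6. Conclusion

The generic open $SL(N,\mathbb C)$ chain with $n$ sites is unitarily equivalent to a $GL(Nn,\mathbb C)$ Gaudin model with $\lfloor N/2\rfloor+3$ marked points. Its transfer matrix is the first subleading coefficient of Talalaev's operator at one of them. At almost all values of the charges, the Baxter operators provide a complete orthonormal system of eigenfunctions. No genericity of the spins, the inhomogeneities or $\kappa_\pm$ is needed, so homogeneous chains are included.

Part 3 of the Theorem is a necessary quantization condition. We have not proved that it is sufficient, or that the spectrum is simple. We expect the fused transfer matrices to be expressible through the higher coefficients $p_l$. All of these are diagonalized above, but that identification is not made here. It would also be interesting to express $\mathbb Q$ through higher-rank $\mathbb R$- and $\mathbb K$-operators, as proposed in [1].

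## Appendix A. The diagram estimate

Keep only the first vector, so that $X_i\in\mathbb C^2$, and drop the unitary exponents. Fix $\mathbb T$ by setting $r_{1-i}=1$ for $1\le i\le M-k$. The Jacobian count of Section 4.1 bounds the weight of an admissible $F$ by a multiple of
$$\frac1{1+|z|}\prod_{i\le k}d^\times r_i\,dq\quad(M\text{ even}),\qquad[DD']^{-1/2}\prod_{i\le k}[r_i]^{1/2}d^\times r_i\,dq\quad(M\text{ odd}).\tag{A.1}$$
Here $D,D'$ are the two determinants of size $k+1$, and $dq=\prod_id^2q_i$.

Consider the ladder diagram, of the same shape as the $Q$-operator diagrams of [1],
$$\mathcal K(X,X')=\int_{(\mathbb P^1)^{k+1}}\frac{dV_0\cdots dV_k}{|V_0\wedge j_-V_0|\,|V_k\wedge j_+V_k|}\prod_{i=1}^k\frac1{|V_{i-1}\wedge X_i|\,|V_i\wedge X_i|\,|V_{i-1}\wedge X_i'|\,|V_i\wedge X_i'|}.$$

**The kernel dominates (A.1).** In $\int\mathcal K(X,X')\Psi(X')\,dX'$ substitute
$$V_i=X_i+\tau_iX_{i+1},\qquad X_i'=V_{i-1}+(r_i/\tau_i)V_i.$$
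Then $X_i'=(fX)_i$ with $q_i=\tau_{i-1}+r_i/\tau_i$. Up to a constant, the measure becomes
$$[1-\tau_0^2]^{-1/2}[\Theta]^{-1/2}d^2\tau_0\prod_{i=1}^k[r_i]^{-1/2}d^2r_i\,d^\times\tau_i.$$
For even $M$, $\Theta=1-\tau_k^2$. For odd $M$, $\Theta$ is defined by $(1+j_+)V_k=\Theta X_{k+1}$.

Write $\tau_i=-\psi_i/\psi_{i+1}$ with $\psi_1=1$. Then $\psi_{i-1}+q_i\psi_i+r_i\psi_{i+1}=0$, and the map $(\psi_0,\psi_1)\mapsto(\psi_k,\psi_{k+1})$ has determinant $1/\mathbf r$. Since $d^\times\tau_i=[\tau_i/r_i]\,d^2q_i$, the measure equals
$$\prod_{i=1}^k[r_i]^{-3/2}d^2r_i\,d^2q_i\cdot\frac{d^2\psi_0}{[\psi_{k+1}]\,[1-\psi_0^2]^{1/2}[\Theta]^{1/2}}.\tag{A.2}$$

For even $M$ the denominator is $|\psi_1^2-\psi_0^2|\,|\psi_{k+1}^2-\psi_k^2|$. The two reflections of $\mathbb Z$ act on solutions by involutions $\iota_\pm$ with $\frac12\operatorname{tr}\iota_+\iota_-=z$. The two factors are $|\psi\wedge\iota_-\psi|$ and $|\mathbf r|^{-1}|\psi\wedge\iota_+\psi|$. In a basis like (3.1), the $\psi_0$-integral is a constant times
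$$|\mathbf r|\int\frac{d^2y}{|y|\,|(1+z)y^2-2zy+z-1|}\ \ge\ \frac{\text{const}\cdot|\mathbf r|}{1+|z|}.$$
This gives the first weight in (A.1).

For odd $M$, put $q_{k+1}=2\tau_k$. Then $(fX)_{k+1}=\Theta X_{k+1}$, so $[\Theta]^{-1/2}$ is the homogeneity factor of $\Psi$ in its last variable. Moreover,
$$DD'=\pm\frac{4(1-\psi_0^2)}{\psi_{k+1}^2},\qquad\frac{\partial q_{k+1}}{\partial\psi_0}=\pm\frac2{\mathbf r\,\psi_{k+1}^2}.$$
Hence (A.2) is a constant times the second weight in (A.1).

**The kernel is Hilbert–Schmidt.** The integral of $\mathcal K^2$ is a diagram on the sphere with $2k+1$ layers of two points each. Points in adjacent layers are joined by the inverse distance. The first layer is also joined to the two fixed points of $j_-$, and the last to those of $j_+$. These four points are distinct.

By the power counting theorem [19], two conditions suffice for convergence. A connected cluster of $m\ge2$ moving points must contain fewer than $2m-2$ lines. A cluster of $m$ moving points and one fixed point must contain fewer than $2m$ lines.

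Let a connected cluster have $n_1,\dots,n_l\in\{1,2\}$ points in consecutive layers. Its number of lines is
$$\sum_{i<l}n_in_{i+1}\le\sum_{i<l}(n_i+n_{i+1})=2m-n_1-n_l.$$
For $l\ge2$ the inequality is strict unless every $n_i=2$, so there are at most $2m-3$ lines. A fixed point adds at most $n_1$ or $n_l$ lines to each component. Both conditions hold. ∎

## Appendix B. Proof of Proposition 6

Choose a smooth compactly supported function $\omega$ on the Jacobi matrices with nonzero rows, such that $\int_{\mathbb T}\omega(tf)\,dt=1$. Then
$$\mathcal I(s)=\int\prod_j[r_j]^{\lambda_j+s}d^\times r_j\int\Phi_s\,dq,\qquad\Phi_s=\omega(f)\,h(z)\,\Delta(f)\,[D_1D_2]^{-s}\,\Psi(fX).$$
Because $N\ge3$, for generic $X$ the vectors combined in any one row are linearly independent. So $\Psi(fX)$ is smooth on the support of $\omega$. The factor $\Delta$ is bounded there.

Let $D$ be a polynomial of degree at most one in each $q_i$, with top coefficient $1$. Integrating one variable at a time shows that, on a bounded set,
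$$\int[D]^{-\delta}dq\le\text{const}\qquad(0<\delta<1),\tag{B.1}$$
uniformly in the other coefficients. For $\operatorname{ord}s>0$ and small $\delta$ we have $|\tilde F_s|\le\text{const}\cdot[\mathbf r/(D_1D_2)]^\delta$. Together with (B.1), this proves convergence. For small $|\operatorname{ord}s|$, (B.1) also bounds $\Phi_s$ in $L^2(dq)$, uniformly in the $r_j$.

**Continuation.** Introduce the pivots
$$d_1=q_1,\qquad d_i=q_i-r_{1-i}r_{i-1}/d_{i-1},$$
with the last fraction doubled when $i=k+1$. The change $q\mapsto d$ preserves the measure. Let $\mathcal T_j$ multiply $r_j$ by $\vartheta$, keeping the pivots and the other $r_i$ fixed. These maps commute with each other and with $\mathbb T$, and
$$\prod_j\bigl(1-[\vartheta]^{-\lambda_j-s}\bigr)\mathcal I(s)=\int\prod_j[r_j]^{\lambda_j+s}d^\times r_j\int\prod_j(1-\mathcal T_j)\Phi_s\,dq.\tag{B.2}$$

Let $\epsilon=|r_j|$ be small. Call $q$ exceptional if one of the polynomials $D_a$ or $d_1\cdots d_i$ has modulus below $\epsilon^{1/10}$. By (B.1), the exceptional points of a bounded set have measure $O(\epsilon^\delta)$ for some $\delta>0$. The $L^2$ bound shows that they contribute a positive power of $\epsilon$ to $\int|\Phi_s|\,dq$.

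At the other points, $\mathcal T_j^{\pm1}$ moves $f$ by $O(\epsilon^{9/10})$ and changes each $D_a$ by a relative amount $O(\epsilon^{4/5})$. Also $h=1$ there. Hence, for some $\delta>0$,
$$\|(1-\mathcal T_j)\Phi_s\|_{L^1(dq)}\le\text{const}\cdot|r_j|^\delta.$$
The inner integral in (B.2) is therefore $O(\min_j|r_j|^\delta)=O(\prod_j|r_j|^{\delta/M})$, and it has bounded support. So (B.2) converges absolutely near $\operatorname{ord}s=0$. The same argument applies to any subset of the $r_j$, when the others stay away from zero.

**Value at $s=-\lambda_0$.** The $r_0$-integral is a Frullani integral. It equals $2\pi\log|\vartheta|$ times the value at $r_0=0$, where $h=1$. Integrate over $\mathbb T$ to remove $\omega$, and set all $d_i=1$.

Gaussian elimination now factors $f$ into $M-1$ elementary maps, one for each $r_j$ with $j\ne0$. They are the shears $X_i\mapsto X_i+rX_{i\pm1}$ and one boundary map:
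$$X_{k+1}\mapsto X_{k+1}+r(1+j_+)X_k\quad(M\text{ odd}),\qquad X_k\mapsto(1+rj_+)X_k\quad(M\text{ even}).$$
The determinants $D_a$ equal $1$ for odd $M$ and $1\pm r_k$ for even $M$. So $U$ is a nonzero constant times a product of operators
$$U_j=\int[r]^\mu\bigl(e_j(r)-e_j(\vartheta r)\bigr)\,d^\times r,\qquad\mu=\lambda_j-\lambda_0.$$
Here $e_j(r)$ is the substitution of the $j$-th elementary map. For the even boundary map it also includes the powers of the $D_a$.

Consider a shear $X_i\mapsto X_i+rX'$, which includes the odd boundary map. Write $X_i=yX'+X^\perp$, and fix the scales of $X^\perp$ and of the other vectors. Then $U_j$ is a convolution in $L^2(d^2y)$. Its symbol is $\text{const}\cdot[p]^{-\mu}$, where $p$ is the dual variable.

The constant is nonzero. For $\mu=0$ it is the Frullani constant. Otherwise it is $1-[\vartheta]^{-\mu}$ times the constant in the Fourier transform of $[r]^{\mu-1}$. So $U_j$ is a nonzero multiple of a unitary operator.

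For the even boundary map, $e_j(r)$ is $[1-r^2]^{-1/2}$ times unitary powers of $1\pm r$, times a unitary representation of $t=(1+r)/(1-r)\in\mathbb C^\times$. This representation has Lebesgue spectrum, since $j_+\ne\pm1$. If $\mu=0$, then $U_j$ is again the Frullani constant.

If $\mu\ne0$, then $U_j$ is a convolution on $\mathbb C^\times$. Its kernel is a nonzero multiple of $[\log t]^{\mu-1}$, cut off near $t=1$, plus an integrable function with power decay at $0$ and $\infty$. The symbol is bounded and analytic on each line of characters, and its modulus has a nonzero limit at infinity. So it vanishes only on a null set, and $U_j$ is bounded and injective with dense range.

Finally, the truncations of each $U_j$ to annuli have uniformly bounded symbols and converge strongly. The partial integrals converge absolutely almost everywhere, as shown above. Hence the iterated integral agrees with the operator product. Every factor commutes with $\mathcal Z$. ∎
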